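\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ot}{\otimes}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{{\mathbb{Z}_{(p)}}}
\newcommand{\Fp}{{\mathbb{F}_p}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\x}{\mathfrak{x}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Lat}{\mathrm{Lat}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tw}[1]{\langle #1\rangle}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\Fil}{Fil}
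\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator*{\colim}{colim}

\title{Fast computation of Adams--Novikov differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The differentials of the Adams--Novikov spectral sequence are the higher-order operations separating the algebra of formal groups from the stable homotopy groups of spheres.
We prove that, for every prime $p$ and every fixed $r$, the page $E_r$ and its differential can be computed through internal degree $t$ in time $\exp(O(\log^3 t))$.
This has the same form as the bound for computing $E_2$ by a minimal resolution.
The proof rests on a rigidity theorem for the formal group of the sphere spectrum, which reduces the required knowledge of complex cobordism to degrees at most $4r$.
\end{abstract}

\maketitle

\section{Introduction}

To use a cohomology operation one must be able to evaluate it.
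For Steenrod squares this is done with cup-$i$ formulas, and Medina-Mardones \cite{MM} used a new family of them to obtain a fast algorithm.
That article ends by pointing to two further goals: odd primes, and the higher-order structure created by relations among operations.

In this article we study higher-order operations, at every prime, in the form of the differentials of the Adams--Novikov spectral sequence
\[
E_2^{s,t} = \Ext^{s,t}_{BP_*BP}(BP_*, BP_*) \Longrightarrow \pi_{t-s}\bS_{(p)}.
\]
Its $E_2$-page is defined by formal group laws, so the topology is in the differentials.
Even the shortest ones carry substantial information \cite{Rav}:
\begin{enumerate}
\item At $p=2$, the differential $d_3\alpha_3 = \alpha_1^4$ expresses the nilpotence of the Hopf map.
\item At odd primes, $d_{2p-1}\beta_{p/p}$ is a unit multiple of $\alpha_1\beta_1^p$, by a theorem of Toda.
\item Ravenel's solution of the Kervaire invariant problem for $p \geq 5$ rests on an infinite family of differentials $d_{2p-1}$.
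\end{enumerate}

Our main result computes all differentials of a given length in quasi-polynomial time.

\begin{theorem} \label{t:main}
For every prime $p$ and integer $r \geq 2$ there is a deterministic algorithm which, given $t$, computes all groups $E_r^{s,t'}$ with $t' \leq t$, as subquotients of $E_2$, and all differentials $d_r$ leaving them, in time $\exp(O(\log^3 t))$.
\end{theorem}

There is no restriction on the filtration $s$.
The implied constant depends on $p$ and $r$.
The algorithm contains finitely many tables depending only on $p$ and $r$.
We prove that these exist, but we do not write them out.

Homotopy groups of spheres are computable by a theorem of Brown \cite{Bro}.
Building on Sergeraert's effective homology, \v{C}adek, Kr\v{c}\'al, Matou\v{s}ek, Vok\v{r}\'inek and Wagner \cite{CKM} compute Postnikov systems in polynomial time, but their bounds require the dimension to be fixed.
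For the classical Adams spectral sequence, Baues and Jibladze \cite{BJ} gave an algorithm for $d_2$ in all stems, which Chua \cite{Chu} developed further.
Steenrod operations of bounded order do not directly address our problem, since already the Adams--Novikov $1$-line detects elements of unbounded Adams filtration.
The Adams--Novikov $E_2$-page is computed by machine \cite{Wan, IWX}, whereas its differentials are deduced from multiplicative structure and from comparisons with other spectral sequences.
To our knowledge, no algorithm subexponential in $t$ was known even for $d_3$.

Our proof has two ingredients.
First, $d_r$ depends only on Postnikov sections of width $r$ of the smash powers of $MU$.
After regrading, these have bounded dimension, so the methods of \cite{CKM} can manipulate them.
Those methods cannot produce them, because the sections sit in arbitrarily high degrees.
Second, these sections carry a formal group, and we prove that the formal group is rigid outside a bounded range.
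This is an $\mathbb{E}_\infty$ version of the deformation theory of Lazard \cite{Laz} and Lubin--Tate \cite{LT}.
It lets us construct a computable substitute for the sections.

The idea that a ring spectrum is determined by its formal group comes from the Goerss--Hopkins--Miller theorem and Lurie's theory of orientations \cite{Ell}; see Gregoric \cite{Gre} for the case of the sphere.
The graded ring that encodes the spectral sequence is that of \cite{GIKR}; see also \cite{Pst}.

\subsection*{Outline}

Section~\ref{s:preliminaries} fixes conventions, and Section~\ref{s:effective} organizes the results of \cite{CKM} into a category.
In Section~\ref{s:formal} we state the rigidity theorem, deferring its proof to Section~\ref{s:proof}.
The algorithm is presented in Section~\ref{s:algorithm} and proved correct in Section~\ref{s:correctness}.
Section~\ref{s:conclusion} discusses what remains open.

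\section{Preliminaries} \label{s:preliminaries}

Spectra are localized at $p$ unless stated otherwise.
Differentials of even length vanish, so we fix $r = 2\ell+1 \geq 3$.
The size parameter is an integer $n \geq n_0 = 2r$.

\subsection{Graded spectra}

A graded spectrum is a sequence $Z = (Z_w)_{w \in \Z}$, and $w$ is called the \emph{weight}.
We put $\pi_i(Z)_w = \pi_{2w+i}(Z_w)$ and call $i$ the \emph{degree}.
Connectivity and truncation of graded spectra refer to this degree.
We write $Z\tw{u}$ for the tensor product of $Z$ with $S^{2u}$ placed in weight $u$.
\emph{Algebra} means $\mathbb{E}_\infty$-algebra.
Ordinary graded commutative rings are the discrete algebras.
For a discrete object, a subscript $\leq n$ denotes the quotient by the weights greater than $n$.

A filtered algebra is a graded algebra over $\bS[\tau]$, where $\tau$ has weight $-1$ and degree $2$.
Let $\Theta_j = \bS[\tau]/\tau^j$ and $\Theta = \Theta_{\ell+1}$.
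If $E$ is an even algebra, its Whitehead tower $(\tau_{\geq 2w}E)_w$ has homotopy $E_*[\tau]$, with $E_{2w}$ in weight $w$ and degree $0$.
We write $\Wh(E)$ for its base change to $\Theta$.
Thus $\Wh(E) \ot_\Theta \Theta_j$ is the truncation of the tower to degrees at most $2j-2$.

Let $\Gr$ be the category of graded $\tau_{\leq 2\ell}\bS$-modules.
Our ground ring is $\Bbbk = \tau_{\leq 2\ell}\bS \ot \Theta$.
Every connective filtered algebra with homotopy in degrees at most $2\ell$ is canonically a $\Bbbk$-algebra.

A \emph{complex} is a coherent cochain complex \cite{Ari}, that is, a module over $\bS \oplus \bS\partial$ with $\partial$ raising an auxiliary grading by one.
We include this grading in $\Gr$ and usually suppress it.
Complexes are truncated termwise.
A cosimplicial object has a normalized complex with the same totalization.

\subsection{Derivations}

For an algebra map $B \to C$ and a $C$-module $F$, let $\Der_B(C,F)$ be the spectrum $\Map_C(L_{C/B},F)$.
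We omit $B$ when it is $\Bbbk$, and we use the same notation for diagrams of algebras.
A derivation with values in $F[1]$ defines a square-zero extension of $C$ with fiber $F$.
Lifts of a map $C' \to C$ to the extension correspond to nullhomotopies of the restricted derivation.
The stages in the Postnikov tower of a connective algebra are naturally such extensions \cite[\S 7.4.1]{HA}.
We also use the formula
\begin{equation} \label{e:loday}
L_{C/B} = \colim_d \, \fib(S^d \ot C \to C)[-d],
\end{equation}
where $S^d \ot C$ is formed in $B$-algebras \cite{BM}.
For connective algebras, the colimit is attained at a finite stage in each degree.

\subsection{The spectral sequence}

Put
\[
A = \Tot \Wh(MU^{\ot \bullet+1}), \qquad A_j = A \ot_\Theta \Theta_j.
\]
Then $\pi_{-s}(A_1)_w = E_2^{s,2w}$.
The reduction $A_\ell \to A_1$ and the boundary map $A_\ell \to A_1\tw{-\ell}[r]$ give a homomorphism
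\begin{equation} \label{e:relation}
\pi_{-s}(A_\ell)_w \to E_2^{s,2w} \oplus E_2^{s+r,2w+2\ell}.
\end{equation}
Its image $\cR$ is the additive relation defining $d_r$.
The domain of $\cR$ consists of the classes surviving to $E_r$, and the classes related to $0$ are those hit by shorter differentials.
It therefore suffices to compute $\cR$ in weights $w \leq n-\ell$.

The logarithm gives a rational contraction of the cobar complex in each weight $w>0$, with denominators dividing $p^w$.
Hence $p^e$, for $e = \ell n$, kills the torsion of the groups in \eqref{e:relation} in our range.
It follows that $\pi_*(A_\ell/p^{2e})$ and $\pi_*A_\ell$ have the same image in $\pi_*(A_\ell/p^e)$, and that $E_2^{*,2w}$ embeds in $\pi_*(A_1/p^e)$ for $0<w\leq n$.
The remaining group $E_2^{0,0}$ survives and is never hit.
So $\cR$ is recovered by reducing modulo $p^e$ the analogous relation $\cR'$ for $A/p^{2e}$.

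For a nonempty finite set $S$ let $R^S = \pi_*(BP^{\ot S})$.
A comodule $C$ determines $R^S$-modules $C(S)$, functorially in $S$.
Quillen's map $BP \to MU$ identifies $A_1$ with $\Tot R^{[\bullet]}$.
A comodule that is bounded below and free of finite type over $BP_*$ has a filtration with quotients $BP_*\tw{u}$.
For such a comodule this gives
\begin{equation} \label{e:affine}
R^S \ot_{A_1} \Tot C([\bullet]) \simeq C(S).
\end{equation}
In particular, $R^S$ is the $S$-fold tensor power of $BP_*$ over $A_1$.

We use the minimal resolution of \cite{Wan}.

\begin{lemma} \label{l:resolution}
There is a $BP_*$-split resolution $BP_* \to C$ by sums of comodules $BP_*BP\tw{u}$ such that $C_{\leq n}/p^{2e}$ is computable in time $\exp(O(\log^3 n))$.
\end{lemma}

\begin{proof}
Given a free comodule $Z$, choose a projection onto the span of some basis elements which is bijective on the primitives of $Z/(p,v_1,\dots)$.
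The adjoint map from $Z$ to an extended comodule is injective modulo $(p,v_1,\dots)$, so it is split injective over $BP_*$.
Repeat with its cokernel, starting from $Z = BP_*$.
All choices are made modulo $p$, so the construction can be run modulo $p^{2e}$.

Modulo $(p,v_1,\dots)$, the result is the minimal resolution of $\Fp$ over $\Fp[t_1,t_2,\dots]$.
Only its first $n+1$ terms meet the weights at most $n$.
In these weights the May spectral sequence has $O(\log^2 n)$ algebra generators, so all ranks are at most $\exp(O(\log^3 n))$; compare \cite{Bur}.
\end{proof}

Let $m = r+1$ and let $J$ be the poset of nonempty subsets of $\{0,\dots,m\}$.
Homotopy limits over $J$ of discrete diagrams are computed by the \v{C}ech complex, which gives the following.

\begin{lemma} \label{l:cube}
Let $S_0 \subseteq \{0,\dots,m\}$.
Consider the diagram on $J$ equal to a group $V$ on the sets containing $S_0$ and to $0$ elsewhere.
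Its limit is $V$ if $S_0$ is empty, $V[-m]$ if $S_0=\{0,\dots,m\}$, and $0$ otherwise.
\end{lemma}

\subsection{Functors on lattices}

Let $\Lat$ be a skeleton of the category of finitely generated free abelian groups, and let $\Id$ be its inclusion into abelian groups.
Since $0$ is initial, the limit of a functor on $\Lat$ is its value at $0$.
We need two published results.
\begin{enumerate}
\item (Breen--Deligne \cite[Lecture IV]{Sch}.)
Every abelian group $V$ has a functorial resolution whose terms are finite sums of groups $\Z[V^k]$.
\item (Franjou--Lannes--Schwartz \cite{FLS}.)
In the category of functors from finite-dimensional $\Fp$-vector spaces to $\Fp$-vector spaces, $\Ext^i(\Id,\Sym^d)$ is $\Fp$ if $d$ is a power of $p$ and $2d$ divides $i$, and is $0$ otherwise.
\end{enumerate}

\begin{lemma} \label{l:ext}
Let $d>1$.
The groups $\Ext^i_{\Lat}(\Id,\Sym^d/p)$ vanish if $d$ is not a power of $p$.
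Otherwise they are $\Fp$ for $i=0,1$ and vanish for $2 \leq i < 2d$.
\end{lemma}

\begin{proof}
By (1), the derived left Kan extension of $\Id$ along reduction modulo $p$ is the inclusion of vector spaces into abelian groups.
Its derived tensor product with $\Fp$ has homology $\Id$ in degrees $0$ and $1$.
Now apply (2).
\end{proof}

\section{Effective families} \label{s:effective}

From now on, \emph{polynomial time} means polynomial in $2^{\lceil \log_2 n \rceil^3}$ and in the length of any further input.
A \emph{family} is indexed by $n$, the weight $w$ and the auxiliary grading $s$, and is trivial unless $|w|$ and $|s|$ are $O(n)$.
A family of finitely generated $\Zp$-modules is \emph{effective} if it comes with presentation matrices computable in polynomial time.
Morphisms are given by matrices computable in polynomial time.
Smith normal forms are computable in polynomial time \cite{KB}, so effective families form an abelian category, with kernels and cokernels formed at each $n$.

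\begin{proposition} \label{p:effective}
There is a presentable stable symmetric monoidal $\infty$-category $\cP$ with a compatible t-structure and a class of \emph{effective} objects.
It comes with colimit-preserving symmetric monoidal functors $\Gr \to \cP$ (constant objects) and $\cP \to \Gr$, $Z \mapsto Z|_n$, whose composites are the identity.
They have the following properties.
\begin{enumerate}
\item The discrete effective objects are the effective families, with their usual tensor product.
\item An object is effective if and only if it is bounded below and its homotopy objects are effective.
For such objects, $Z \mapsto Z|_n$ commutes with homotopy objects.
\item Effective objects are closed under tensor products and include the constant objects of finite type.
\item If $Z$ is effective, then $\pi_0\Map(1,Z)$ is the group of polynomial-time sequences of elements of $\pi_0\Map(1,Z|_n)$.
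Moreover, there is a map $B \to Z$, with $B$ effective and dualizable, such that each $B|_n$ is a finite sum of unit objects whose images generate $\pi_0\Map(1,Z|_n)$.
\item If $Z$ and $Z'$ are effective and $Z'$ is bounded above, then each truncation $\tau_{\geq c}$ of their internal mapping object is effective, and its formation commutes with evaluation at $n$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first work integrally and with ordinary homotopy degrees.
Consider families of pointed simplicial sets with polynomial-time homology \cite{CKM}, and polynomial-time maps between them.
This means that the simplicial operators are computable in polynomial time, as is a chain homotopy equivalence between the chains and a complex of effective free families.
The algorithms may depend on the dimension.
These families are closed under wedges, cylinders and the graded smash product.

The main theorem of \cite{CKM} constructs, stage by stage, a Postnikov system for any simply connected such family $Z$.
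Its homotopy groups are effective, its stages have polynomial-time homology, and its structure maps and $k$-invariants are computable in polynomial time.
The limit $PZ$ of the tower also has polynomial-time homology.
Indeed, this property can be checked one degree at a time: it amounts to computing homology with representing cycles, the class of a given cycle, and a preimage of a given boundary.

The simplicial set of polynomial-time maps $Z' \to PZ$ is the limit of a tower of principal Kan fibrations.
The homotopy groups of their fibers are the groups of polynomial-time sequences in $\widetilde H^*(Z';\pi_kZ)$.
Hence this functor of $Z'$ inverts homology equivalences, and it computes maps to $Z$ in the $\infty$-categorical localization at those equivalences.

In this localization, invert $S^2$ under the smash product.
Mapping spaces in the result are colimits over suspensions \cite{Rob}.
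Let $\cP_0$ be the full subcategory on the families of finite pointed sets.
By the preceding paragraph, $\pi_i$ of a mapping space in $\cP_0$ is the group of polynomial-time families of matrices with entries in $\pi_i\bS$.
So $\cP_0$ is additive and symmetric monoidal, and its objects are dualizable.

Let $\cP'$ be the category of additive spectrum-valued presheaves on $\cP_0$, with Day convolution and the pointwise t-structure.
Its finitely presented discrete objects are the effective families.
A representable object $B$ is projective and has $\pi_iB = \pi_i\bS \ot \pi_0B$.
Since effective families form an abelian category, a bounded below object has effective homotopy if and only if it can be built using one representable cell in each degree.
Properties (1)--(4) follow by induction on cells.
For (5), replace $Z$ by a finite skeleton, which is dualizable.
The properties persist after inverting all polynomial-time sequences of integers prime to $p$ and passing to $\tau_{\leq 2\ell}\bS$-modules.
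We do both.

It remains to account for our convention on degrees.
The Picard spectrum of the integral ring $\tau_{\leq 2\ell}\bS$ is an extension of $\Z$ by a spectrum with finite total homotopy.
The extension therefore splits over $2\nu\Z$ for some $\nu>0$.
This gives a symmetric monoidal functor $\phi \colon \Gr \to \Gr$ which moves weight $w$ to weight $\nu w$ and suspends it $2\nu w$ times.
It takes ordinary degrees to our degrees.
Set $\cP = \cP' \ot_{\Gr,\phi} \Gr$.
As a module category through $\phi$, the category $\Gr$ is free on $1\tw{0},\dots,1\tw{\nu-1}$.
Thus $\cP$ is a product of $\nu$ copies of $\cP'$, one for each residue of the weight, and it inherits (1)--(5).
\end{proof}

In particular, finite limits, truncations and realizations of connective simplicial objects preserve effective objects.
We also need the following two principles.

\begin{lemma} \label{l:principles}
Let $Y$ be a diagram of connective effective algebras on a finite simplicial set, and let $F$ be an effective $Y$-module that is bounded above.
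\begin{enumerate}
\item A class in $\pi_0\Der(Y,F)$ that vanishes at every $n$ is zero.
\item There are an effective module $F^\oplus$, equal at each $n$ to a finite sum of copies of $F|_n$, and a derivation $\xi$ with values in $F^\oplus$ whose components generate $\pi_0\Der(Y|_n,F|_n)$ for every $n$.
\end{enumerate}
The same holds for maps from an effective complex of $Y$-modules to one that is termwise bounded above.
\end{lemma}

We call $\xi$ a \emph{versal} class.

\begin{proof}
The cotangent complex is effective by \eqref{e:loday}.
Using the bar resolution, the internal object of derivations, or of maps of complexes, is in any range of degrees a finite limit of the objects in Proposition~\ref{p:effective}(5).
Apply Proposition~\ref{p:effective}(4) to its connective cover and put $F^\oplus = B^\vee \ot F$.
\end{proof}

\section{The formal group of the sphere} \label{s:formal}

Let $E$ be a connective even algebra and let $\Lambda \in \Lat$.
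The $E$-cohomology of $K(\Lambda^\vee,2)$ is a graded power series ring $E_*[[\Lambda]]$ on variables of weight $-1$.
Its dependence on $\Lambda$ encodes the formal group of $E$.
We write $\x$ for its augmentation ideal.

The spectra
\[
\Fil^k_w = \tau_{\geq 2w}\big( (\tau_{\geq 2w+2k}E)^{K(\Lambda^\vee,2)} \big), \qquad k \geq 0,
\]
form a multiplicative filtration of the Whitehead tower of $E^{K(\Lambda^\vee,2)}$.
On homotopy it is the $(\tau,\x)$-adic filtration.
Let $\Phi_n(E)(\Lambda)$ be the algebra $\tau_{\leq 2\ell}(\Fil^0/\Fil^{2n})$.
It is functorial in $E$ and $\Lambda$, and its nonzero homotopy groups are
\begin{equation} \label{e:homotopy}
\pi_{2j}\Phi_n(E)(\Lambda) = \big( E_*[[\Lambda]]/\x^{2n-j} \big)\tw{-j}, \qquad 0 \leq j \leq \ell.
\end{equation}

\begin{definition}
We define three diagrams of algebras on $J \times \Lat$:
\begin{align*}
O(S,\Lambda) &= \Tot \Phi_n(MU^{\ot\bullet+1})(\Lambda), \\
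X(S,\Lambda) &= \Phi_n(\tau_{\leq 2n}MU^{\ot S})(\Lambda), \\
P(S,\Lambda) &= R^S_{\leq n}[[\Lambda]]/\x^{2n}.
\end{align*}
Put $X_j = \tau_{\leq 2j-2}X$, and write $\bar X_j$ for the same diagram with $n_0$ in place of $n$.
\end{definition}

The diagram $O$ is constant in $S$, and its value at $\Lambda=0$ is $A$.
There are canonical maps $O \to X_j \to \bar X_j$.
The map $O \to X_1$ factors as
\[
O \to O_1 \to P \to X_1, \qquad O_1 = \Tot R^{[\bullet]}[[\Lambda]]/\x^{2n},
\]
because the $BP$ and $MU$ versions of $O_1$ agree.

We use the letter $K$ for finite simplicial subsets of the nerve of $\Lat$.
On $J \times K$ the diagram $P$ is effective, since its ranks are $\exp(O(\log^2 n))$ and its structure constants are computed from the logarithm of $BP$.
The diagram $\bar X_j$ is effective because it does not depend on $n$.
We do not claim that $X$ is effective.

\begin{definition} \label{d:negligible}
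A discrete $P$-module on $J \times \Lat$ is \emph{negligible} if its weights lie in $(-2n,n]$ and it has a finite filtration with quotients of the form
\[
M(S) \ot \x^a/\x^b, \qquad 0 \leq a < b \leq 2n.
\]
Here $\x$ is the augmentation ideal of the symmetric algebra $\Zp[\Lambda]$, the diagram $M$ consists of finitely generated modules in a single weight $w$, and one of the following holds:
\begin{enumerate}
\item[(i)] $a=0$, $w>r$ and $w-b<-r$;
\item[(ii)] $a>0$ and $w-a<-r$.
\end{enumerate}
\end{definition}

\begin{example} \label{ex:modules}
Fix $1 \leq j \leq \ell$ and put $N = \pi_{2j}X$ and $\bar N = \pi_{2j}\bar X_{j+1}$.
Quillen's splitting gives $\pi_*MU^{\ot S} = R^S[y_{i,s} : s \in S]$, naturally in $S$, where $y_{i,s}$ has weight $i$ and $i+1$ is not a power of $p$.
Therefore $N = \bigoplus_\mu N_\mu$ as a $P$-module, with $\mu$ ranging over the monomials in the $y_{i,s}$.
The projection $N \to \bar N$ respects this decomposition.
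Denote its kernel by $N' = \bigoplus_\mu N'_\mu$.

Each $N'_\mu$ is negligible.
To see this, filter it by the weight $u$ of the coefficients in $\pi_*MU^{\ot S}$.
By \eqref{e:homotopy}, the quotients have $w=u-j$ and $b=2n-j$.
They satisfy (i) if $u>n_0$, and they satisfy (ii) with $a=2n_0-j$ if $u \leq n_0$.

The \emph{type} of $\mu$ consists of its weight and the set of indices $s$ occurring in it.
It determines $N_\mu$ and $N'_\mu$, and there are $O(n)$ types of weight at most $n$.
Let $H_j$ be the sum of the $N_\mu$ with $\mu$ of weight at most $n_0$.
Let $G_j$ be the sum of one $N'_\mu$ of each type.
Both are effective on every $J \times K$.
The map $N \to \bar N$ factors through the projection onto $H_j$, and $N'$ is a retract of a finite sum of copies of $G_j$.
\end{example}

We write $\Der(O,F;K)$ for the derivations of the restriction of $O$ to $J \times K$.

\begin{theorem}[Rigidity] \label{t:rigidity}
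\leavevmode
\begin{enumerate}
\item If $F$ is negligible, then $\pi_i\Der(O,F) = 0$ for all $i \geq -r$.
\item For every $K$ there is a finite $K' \supseteq K$, independent of $n$, with the following property.
If $F$ is the fiber of a map of negligible modules and $1 \leq j \leq \ell$, then the restriction
\[
\pi_0\Der(O,F[2j+1];K') \to \pi_0\Der(O,F[2j+1];K)
\]
is zero.
\end{enumerate}
\end{theorem}

We prove this theorem in Section~\ref{s:proof}.

\section{New algorithm for Adams--Novikov differentials} \label{s:algorithm}

The algorithm is a fixed finite sequence of constructions in $\cP$.
We know the $k$-invariants of $X$ only in low weights, so we make all possible errors vanish at once by killing a versal class.
Rigidity will show that this loses no information about the sphere.

\subsection*{Step 1: the algebra}

Put $K_{\ell+1} = \{0\}$ and $K_j = K_{j+1}'$, using Theorem~\ref{t:rigidity}(2).
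We construct effective diagrams $Y_j$ on $J \times K_j$ with maps to $P$ and to $\bar X_j$, starting from $Y_1 = P$.

Given $Y_j$, pull back the derivation classifying $\bar X_{j+1} \to \bar X_j$ and lift it to a derivation $\delta$ with values in $H_j[2j+1]$.
Choose a versal derivation $\xi$ with values in $G_j^\oplus[2j+1]$.
Let $Y_{j+1}$ be the square-zero extension defined by $(\delta,\xi)$, restricted to $J \times K_{j+1}$.
It maps to $\bar X_{j+1}$ because $\delta$ is a lift.
At the end we obtain a diagram $Y = Y_{\ell+1}$ on $J$.

\subsection*{Step 2: the resolution}

For a complex of comodules $D$ and a monomial $\mu$, define a complex of $Y$-modules by
\[
W_\mu(D)(S) = \big(\mu \cdot D(S)\big)_{\leq n}/p^{2e}
\]
if $S$ contains every index occurring in $\mu$, and by $0$ otherwise.
Let $W$ be the sum of these complexes over one $\mu$ of each type and over the following choices of $D$:
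\begin{enumerate}
\item the resolution $C$ of Lemma~\ref{l:resolution};
\item the identity map of $BP_*BP\tw{u}$, as a complex in cochain degrees $s-1$ and $s$, for $0 \leq s \leq u \leq n$.
\end{enumerate}
The complex $W$ is effective.

We construct effective complexes $M_j$ of $Y$-modules with augmentations $Y/p^{2e} \to M_j$, starting from $M_1 = W_1(C)$.
Given $M_j$, choose a versal map $\zeta$ from the cofiber of its augmentation to $W^\oplus\tw{-j}[2j+1]$.
Let $M_{j+1}$ be the fiber of the resulting map out of $M_j$, with its induced augmentation.

\subsection*{Step 3: the relation}

Let $V$ be the complex of primitives of $C$, reduced modulo $p^{2e}$ and restricted to weights at most $n$.
In these weights its cohomology is $\pi_*(A_1/p^{2e})$.
Form the effective complexes
\[
T = \tau_{\geq 0}\lim\nolimits_J M_{\ell+1}, \qquad U = \tau_{\leq r}(T \ot_\Theta \Theta_\ell).
\]
The map $M_{\ell+1} \to M_1$ induces $T \ot_\Theta \Theta_1 \to \pi_0T \to V$.
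Reduction and the boundary map $\Theta_\ell \to \Theta_1\tw{-\ell}[r]$ therefore give
\begin{equation} \label{e:output}
U \to V \oplus V\tw{-\ell}[r].
\end{equation}
The output is the image of \eqref{e:output} on the homotopy groups of the totalizations.

\begin{theorem} \label{t:algorithm}
The lifts required in Step 1 exist, and the output equals $\cR'$ in all weights $w \leq n-\ell$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The terms of $U$ have homotopy in degrees $0,\dots,r$.
Hence $\pi_{-s}\Tot U$ is computed by the partial totalization of the terms $s-1,\dots,s+r+1$.
Forming these partial totalizations for all $s$ at once is a finite limit in $\cP$.
So the output is an effective family, together with its inclusion into the cohomology of the target.
By definition, it is computed in time $\exp(O(\log^3 n))$.
Take $n = t+n_0$ and recover $\cR$, $E_r$ and $d_r$ by linear algebra as in Section~\ref{s:preliminaries}.
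\end{proof}

\section{Correctness of the algorithm} \label{s:correctness}

The comparison maps in this section are constructed separately for each $n$ and need not be computable.
We omit $|_n$ from the notation.

\begin{lemma} \label{l:algebra}
The lifts required in Step 1 exist.
For every $n$ and $j$, the canonical map $O \to X_j$ factors on $J \times K_j$ as $O \to Y_j \to X_j$.
The first map is compatible with the maps to $P$, and the second with the maps to $X_1$ and $\bar X_j$.
\end{lemma}

\begin{proof}
We have seen the case $j=1$.
Assume the statement for $j$.
Let $\kappa$ be the pullback to $Y_j$ of the derivation classifying $X_{j+1} \to X_j$.
It has values in $N[2j+1]$ and lifts the derivation pulled back from $\bar X_j$.
Its projection to $H_j[2j+1]$ is also such a lift.
Thus the obstruction to the existence of $\delta$ vanishes at every $n$, and $\delta$ exists by Lemma~\ref{l:principles}(1).

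Now fix $n$.
The two lifts $\kappa$ and $\delta$ differ by a class in $\pi_0\Der(Y_j,N'[2j+1])$.
Since $\xi$ is versal and $N'$ is a retract of a sum of copies of $G_j$, this class is the image of $\xi$ under a map $G_j^\oplus \to N'$.
This map is a matrix of scalars followed by the retraction, so it is defined on all of $J \times \Lat$.
Together with the inclusion of $H_j$, it gives a map
\[
\lambda \colon H_j \oplus G_j^\oplus \to N
\]
over $\bar N$ which takes $(\delta,\xi)$ to $\kappa$.
We obtain a map $Y_{j+1} \to X_{j+1}$ over $\bar X_{j+1}$.

The canonical map $O \to X_{j+1}$ is a nullhomotopy of the restriction of $\kappa$ to $O$.
It lifts the restriction of $(\delta,\xi)$ to a class in
\[
\pi_0\Der(O,\fib(\lambda)[2j+1];K_j).
\]
A nullhomotopy of this class gives a factorization of $O \to X_{j+1}$ through $Y_{j+1}$ lifting the previous one.
The fiber of $\lambda$ is also the fiber of
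\[
\ker(H_j \to \bar N) \oplus G_j^\oplus \to N',
\]
which is a map of negligible modules by Example~\ref{ex:modules}.
By Theorem~\ref{t:rigidity}(2), the class vanishes on $J \times K_{j+1}$.
\end{proof}

In particular we have maps of algebras $A \to Y \to X(-,0)$ on $J$.
Let $I$ and $I'(S)$ be the normalized complexes of
\[
\Wh(MU^{\ot\bullet+1})/p^{2e}
\quad \text{and} \quad
\Wh\big(\tau_{\leq 2n}(MU^{\ot S} \ot MU^{\ot\bullet+1})\big)/p^{2e}.
\]
They are augmented complexes of modules over $A$ and $X(S,0)$ respectively.
Let $C'$ be the normalized complex of $BP_*(MU^{\ot\bullet+1})$.
Like $C$, it is a $BP_*$-split resolution of $BP_*$ by sums of comodules $BP_*BP\tw{u}$.
Choose mutually inverse homotopy equivalences $C' \to C \to C'$ under $BP_*$.
We have
\[
\pi_{2j}I' = \bigoplus\nolimits_\mu W_\mu(C')\tw{-j}, \qquad 0 \leq j \leq \ell,
\]
and the chosen equivalences induce maps $I \to M_1 \to \pi_0I'$.

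\begin{lemma} \label{l:module}
For every $n$ and $j$, these maps lift to maps of augmented complexes $I \to M_j \to \tau_{\leq 2j-2}I'$.
The first is $A$-linear and the second is $Y$-linear.
\end{lemma}

\begin{proof}
Assume the statement for $j$.
The complex $C'$ is a retract of the sum of $C$ and the cone of the identity of $C'$.
Hence $\pi_{2j}I'$ is a retract of a finite sum of copies of $W\tw{-j}$.
The augmentation of $I'$ trivializes its next $k$-invariant on $Y/p^{2e}$.
So this $k$-invariant defines a map from the cofiber of $Y/p^{2e} \to M_j$ to $(\pi_{2j}I')[2j+1]$.
By versality it factors through $\zeta$, and we obtain $M_{j+1} \to \tau_{\leq 2j}I'$.

Let $Q$ be the cofiber of $A/p^{2e} \to I$.
To lift $I \to M_j$, it suffices to show that
\[
\pi_{-2j-1}\Map_A(Q,\lim\nolimits_J W\tw{-j}) = 0,
\]
where the maps are maps of complexes.
Filtering by cochain degree, we may replace $W\tw{-j}$ by one of its terms $F$, say in degree $s$.
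Maps of complexes into it are maps of modules out of the iterated cofiber of $Q^0 \to \dots \to Q^s$.
By \eqref{e:affine}, the base change of this cofiber to $R^S$ is $Z(S)/p^{2e}$, where $Z$ is a cosyzygy of $C'$.
The comodule $Z$ is free over $BP_*$.
The mapping spectrum is therefore the fiber of $p^{2e}$ on
\[
\lim\nolimits_{S \in J} \Hom_{R^S}(Z(S),F(S)).
\]

Filter $Z$ with quotients $BP_*\tw{u}$.
Only finitely many quotients contribute, and each contributes the limit of one weight of $F$.
Since $(BP_*BP)(S) = BP_* \ot \Z[t_1,t_2,\dots]^{\ot S}$, each weight of $F$ is a sum of diagrams as in Lemma~\ref{l:cube}.
So the mapping spectrum has homotopy only in degrees $0$, $-1$, $-m$ and $-m-1$.
As $3 \leq 2j+1 \leq r < m$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:algorithm}]
The first assertion is part of Lemma~\ref{l:algebra}.
Let $I''$ be the normalized complex of $\Wh(\tau_{\leq 2n}MU^{\ot\bullet+1})/p^{2e}$.
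By Lemma~\ref{l:cube} and the inequality $m>2\ell$, we have $\tau_{\geq 0}\lim_J I' \simeq I''$.
Since $I$ is termwise connective, Lemma~\ref{l:module} gives maps of complexes of $\Theta$-modules
\[
I \to T \to I''.
\]
On $\pi_0$ the second map factors through $V$.
The resulting maps $\pi_0I \to V \to \pi_0I''$ come from the chosen homotopy equivalences.
In weights at most $n$, they therefore induce the identity of $\pi_*(A_1/p^{2e})$.

Apply the construction \eqref{e:output} to $I$ and $I''$ as well, using their own $\pi_0$ in place of $V$.
By naturality, the relation obtained from $I$ is contained in the output, and the output is contained in the relation obtained from $I''$.
In weights $w \leq n-\ell$, both outer relations are $\cR'$ by definition.
\end{proof}

\section{Proof of the rigidity theorem} \label{s:proof}

We prepare the proof with three lemmas.
Call a $P$-module \emph{admissible} if its weights lie in $(-2n,n]$ and its homotopy lies in finitely many degrees, all at most $r$.
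Let $\widetilde P(S,\Lambda) = R^S_{\leq n}[[\Lambda]]$.
As a graded ring, it is polynomial over $R^S_{\leq n}$.

\begin{lemma} \label{l:relative}
For admissible $F$ there are natural equivalences
\[
\Der_A(O,F) \simeq \Der_{A_1}(O_1,F) \simeq \Der_{R_{\leq n}}(\widetilde P,F),
\]
both on $J \times \Lat$ and on every $J \times K$.
\end{lemma}

\begin{proof}
By \eqref{e:affine}, the three terms are the $R_{\leq n}$-linear derivations of the algebras
\[
R_{\leq n} \ot_A O \longrightarrow P \longleftarrow \widetilde P.
\]
Filtering $F$, we may assume that $R_{\leq n}$ acts through $\Zp$, and change base to $\Zp$.
The algebras become $\Zp \ot_A O$, $\Zp[\Lambda]/\x^{2n}$ and $\Zp[\Lambda]$.
We claim that they are concentrated in weights at most $0$, and that the maps are equivalences in weights greater than $-2n$.
The relative cotangent complexes are then built from free modules in weights at most $-2n$, so they admit no nonzero maps to shifts of $F$.

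Only the first algebra needs an argument.
The Postnikov and $\x$-adic filtrations express $O(\Lambda)$ as a finite extension of shifts of $A_1$.
Since $\Wh(MU) \ot_A A_1 = MU_*$, they show that $\Wh(MU) \ot_A O \simeq \Phi_n(MU)$.
Thus $\Zp \ot_A O$ is computed by a spectral sequence starting from
\[
\mathrm{Tor}^{\Zp[\tau]/\tau^{\ell+1}}\big(\Zp,\ \Zp[\tau,\Lambda]/(\tau^{\ell+1},(\tau,\x)^{2n})\big).
\]
The second module agrees with the free module $\Zp[\tau,\Lambda]/\tau^{\ell+1}$ in weights greater than $-2n$, and the claim follows.
\end{proof}

The functor $\widetilde P(S,-)$ takes direct sums to tensor products.
So $\widetilde P$ is a cogroup in diagrams of $R_{\leq n}$-algebras, and its cotangent complex is extended from its restriction $\omega$ to the identity section.
The module $\omega$ is connective and additive in $\Lambda$.
On $J \times \Lat$ and on every $J \times K$, Lemma~\ref{l:relative} now gives a fiber sequence
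\begin{equation} \label{e:fiber}
\Map_{R_{\leq n}}(\omega,F) \to \Der(O,F) \to \Der(A,\lim F).
\end{equation}

\begin{lemma} \label{l:base}
The module $\Zp \ot_A L_{A/\Bbbk}$ is bounded below.
In each positive weight it has finite type and agrees with $\Zp \ot_{A_1} L_{A_1/\Zp}$.
\end{lemma}

\begin{proof}
Since $A_1 = A \ot_\Theta \bS$, the two modules differ by base changes of $L_{\bS/\Theta}$ and $L_{\Zp/\Bbbk}$.
These are connective and have no positive weights.
By \eqref{e:affine}, $\Zp \ot_{A_1} BP_* = \Zp[t_1,t_2,\dots]$.
So the second module is the fiber of a map
\[
\Zp \ot_{BP_*} L_{BP_*/\Zp} \to \Zp \ot_{\Zp[t]} L_{\Zp[t]/\Zp}.
\]
Both sides are connective and of finite type in each weight.
\end{proof}

The next lemma compares the $\mathbb{E}_\infty$ cotangent complex $L$ with the algebraic one $\mathbb{L}$.
It is a form of the known comparison of the two theories, for which see \cite{Schw}.
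For a power $q$ of $p$, we write $\varphi_q^*$ for base change along the $q$th power map.
It multiplies the weights of generators by $q$.

\begin{lemma} \label{l:frobenius}
For a graded commutative $\Fp$-algebra $B$, the module $L_{B/\Fp}$ has a natural decreasing filtration whose $i$th step is $i$-connective.
Its $i$th quotient is naturally a finite extension of modules $\varphi_q^*\mathbb{L}_{B/\Fp}[i]$ with $2q-2 \leq i$.
\end{lemma}

\begin{proof}
By left Kan extension it suffices to treat finitely generated polynomial algebras, for which we use the Postnikov filtration.
Filter the simplicial ring $S^d \ot B$ in \eqref{e:loday} by the powers of the kernel of its map to $B$.
The quotients are the derived symmetric powers $\Sym^q_B(\Omega_B[d])$.
For $d \geq 2$ and $q\geq1$ they are $(d+2q-2)$-connective, by d\'ecalage \cite[I.4.3]{Ill}.
The filtration converges by Quillen's theorem that the $q$th power of a connected, degreewise regular simplicial ideal is $q$-connective \cite{Qui}.

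For $d>i$, the functor $M \mapsto \pi_{d+i}\Sym_B^q(M[d])$ on finite free $B$-modules is additive.
Its value at $B$ is $V \ot B$, for a finite-dimensional vector space $V$ independent of $B$.
The endomorphism $b \in B$ acts on this value by $b^q$.
Additivity forces $V=0$ unless $q$ is a power of $p$, and in that case the functor is $V \ot \varphi_q^*M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:rigidity}(1)]
We may assume that $F = M \ot \x^a/\x^b$ as in Definition~\ref{d:negligible}.
Since $O$ is constant on $J$, only $\lim_J M$ matters.
This is a bounded complex of finitely generated modules in degrees at most $0$.
So we may take $M$ to be constant, equal to $\Zp$ or $\Fp$ in weight $w$, and forget $J$.
The homotopy groups of $\Der(O,F)$ are finitely generated, by \eqref{e:fiber}, Lemma~\ref{l:base} and the Breen--Deligne resolution.
By Nakayama's lemma it suffices to treat $M=\Fp$.

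The module $F(0)$ is zero or has positive weight.
Lemmas~\ref{l:relative} and~\ref{l:base} therefore give $\Der(O,F) \simeq \Der_{\Zp}(O_1,F)$.
Consider the cosimplicial diagram of rings
\[
B^s = (R^{[s]}/p)[[\Lambda]]/\x^{2n} = (R^{[s]} \ot_{A_1} O_1)/p.
\]
The fiber of $\Der_\Fp(B^s,F) \to \Der_{\Zp}(O_1,F)$ is $\Der_{A_1}(BP_*,F(0))^{s+1}$.
As $s$ varies, these fibers form the \v{C}ech nerve of a map to zero, whose realization vanishes.
Hence
\[
\Der(O,F) \simeq \big|\Der_\Fp(B^\bullet,F)\big|.
\]
By Lemma~\ref{l:frobenius}, this spectrum has an exhaustive increasing filtration with quotients $D_q[-i]$, where $i \geq 2q-2$ and
\[
D_q = \big|\Map_{B^\bullet}(\varphi_q^*\mathbb{L}_{B^\bullet/\Fp},F)\big|.
\]
We will show that $D_q$ is concentrated in degrees at most $1$ for all $q$, and in degrees less than $-r$ for $q \leq r$.
This suffices, since $q>r$ implies $i>r+1$.

Let $Q^s$ be the space of indecomposables of $R^{[s]}/p$.
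The normalization of $Q^\bullet$ has a basis consisting of the $v_h$ in degree $0$ and the $t_h$ in degree $1$, for $h \geq 1$.
These have weight $p^h-1$, and the differential is zero.
The algebraic cotangent complex of $\Fp[\Lambda]/\x^{2n}$ is the free module on $\Lambda$, up to free cells in weights at most $-2n$.
Those cells admit no maps to $F$.
The transitivity triangle for $R^{[s]}/p \to B^s$ thus identifies $D_q$ with the fiber of a map
\begin{equation} \label{e:ks}
\big|\Hom(\varphi_q^*Q^\bullet,F(0))\big| \to \Map_\Lat(\Id,F_{-q})[1],
\end{equation}
where $F_{-q}$ is the part of $F$ of weight $-q$.
Both sides lie in degrees at most $1$, which proves the first assertion.

Let $q \leq r$.
In case (ii) of Definition~\ref{d:negligible}, both sides of \eqref{e:ks} vanish.
In case (i) we have $F_{-q} = \Sym^d/p$ with $d=w+q>r$.
The source is nonzero exactly when $w=q(p^h-1)$ for some $h \geq 1$, that is, exactly when $d$ is a power of $p$.
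Otherwise the target also vanishes, by Lemma~\ref{l:ext}.

Suppose then that $d=qp^h$.
The source has one class dual to $v_h$ in degree $0$ and one dual to $t_h$ in degree $1$.
By Lemma~\ref{l:ext}, the target has one class in each of these degrees, and its remaining homotopy lies in degrees at most $1-2d$.
It remains to see that \eqref{e:ks} is nonzero on the two classes.

For $q=1$, the map \eqref{e:ks} is the classical Kodaira--Spencer map.
It sends the class dual to $t_h$ to the infinitesimal automorphism $\pm x^{p^h}$ of the additive group.
It sends the class dual to $v_h$ to the coefficient of $v_h$ in the group law.
This coefficient is a unit multiple of Lazard's cocycle
\[
C_{p^h}(x,y) = \frac{(x+y)^{p^h}-x^{p^h}-y^{p^h}}{p}.
\]
For general $q$, we have pulled back the transitivity triangle along the $q$th power map, which raises these polynomials to the $q$th power.
We obtain $x^d$ and $C_{p^h}^q \equiv C_d \pmod p$.
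The first is a nonzero element of $\Ext^0$.
The second is nonzero in $\Ext^1$, because $C_d \neq 0$ whereas the coboundary of $x^d$ is zero.
So $D_q$ lies in degrees at most $-2d<-r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:rigidity}(2)]
Let $K$ range over an increasing sequence of finite simplicial sets exhausting the nerve of $\Lat$.
Consider a tower of spectra $(Z_K)$ depending on $n$ and on an admissible module $F$.
Let $Z'_K$ be the cofiber of $\lim Z \to Z_K$.
Call the tower \emph{uniform} if, for all $i$ and $K$, there is a $K'$ such that $\pi_iZ'_{K'} \to \pi_iZ'_K$ is zero for all $n$ and $F$.
Uniform towers are closed under shifts and extensions.
By part (1), it suffices to prove that $\Der(O,F;K)$ is uniform.

Let $E$ be either $\Id$ or the constant functor $\Z$.
Let $F'$ be a functor from $\Lat$ to chain complexes whose homology is bounded above independently of $n$ and $F$.
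We claim that $\Map_K(E,F')$ is uniform.
If $f$ denotes the inclusion of $K$, this spectrum is $\Map_\Lat(f_!f^*E,F')$.
The functor $f_!f^*E$ is a finite complex of representables.
By Breen--Deligne, the cofiber $E_K$ of $f_!f^*E \to E$ has a resolution with finitely many representables in each degree.
Moreover $\colim_K E_K=0$.
So for any $c$ and $K$ there is a $K'$ for which $E_K \to \tau_{\leq c}E_{K'}$ is null.
This choice does not involve $F'$, and the claim follows.

Now consider \eqref{e:fiber} on $J \times K$.
Its last term is the limit over $K$ of the functor $\Lambda \mapsto \Der(A,\lim_J F(-,\Lambda))$.
This functor is uniformly bounded above by Lemma~\ref{l:base}, so the last term is uniform.

For the first term, use the bar resolution of $\omega$ over $R_{\leq n}$ and the finiteness of $J$.
Then use the Postnikov towers of the resulting connective additive functors on $\Lat$.
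Their homotopy groups have the form $\Lambda \mapsto \Lambda \ot M$.
In any given range of degrees, this builds the first term from shifts of towers
\[
\Map_K\big(\Id,\mathrm{RHom}(M,F(S,-))\big),
\]
in a number of steps independent of $n$ and $F$.
So the first term is uniform too, and hence so is the middle one.
\end{proof}

\section{Conclusions and future work} \label{s:conclusion}

We have shown that every fixed page of the Adams--Novikov spectral sequence is computable in quasi-polynomial time.
Apart from the algebra of formal group laws, the algorithm uses only a finite diagram built from the Postnikov sections $\tau_{\leq 4r}MU^{\ot S}$.

Two limitations remain.
We have not made the tables explicit, and doing so for $d_3$ at the prime $2$ is the natural first step toward an implementation.
Also, our constants depend on $r$ in an uncontrolled way, so Theorem~\ref{t:main} gives no bound for $E_\infty$.
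We leave open whether the stable homotopy groups of spheres themselves can be computed in subexponential time.

\end{document}
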